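\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remnonum}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Propagation and the discrete action]
{Propagation in Hamiltonian dynamics and the discrete symplectic action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Biran, Polterovich and
Salamon on noncontractible periodic orbits in unit cotangent bundles.
It yields the sharp threshold and the sharp action bound, and works for
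every closed Riemannian manifold. Floer homology is replaced by the
Brouwer degree and the Arzel\`a--Ascoli theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable propagation}

Let $X$ be a closed connected Riemannian manifold of positive dimension,
regarded as the zero section of $T^*X$. Write $\rho(x)$ for the norm of
a covector $x$ and put $U^*X:=\{\rho<1\}$. Let $\lambda=p\,dq$ be the
Liouville form and $\om:=d\lambda$. Denote by $\Hh$ the space of smooth
functions $(t,x)\mapsto H_t(x)$ with compact support in
$[0,1]\times U^*X$. We say that $H\in\Hh$ {\bf generates} the time-one
map of the equation
\begin{equation}\label{eq:ham}
   \om(\dot x,\cdot)=-dH_t(x).
\end{equation}
The purpose of this note is to give a short proof of the main results of
Biran, Polterovich and Salamon~\cite{BPS} about this equation.

The first of them concerns the flat torus $X=\T^n=\R^n/\Z^n$. Here
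$U^*X=\T^n\times\D^n$, where $\D^n$ is the open unit ball. A map $f$
generated by an element of $\Hh$ has a unique lift $\widetilde f$ to
$\R^n\times\D^n$ which is the identity for $|p|$ close to~$1$. The
{\bf Hofer distance} between two such maps $f$ and $h$ is the infimum of
$\max G-\min G$ over all $G\in\Hh$ which generate $fh^{-1}$. A sequence
$f_1,f_2,\dots$ of such maps {\bf propagates with speed $s$} if, whenever
$v\in\R^n$ and $|v|\le s$, one can find points
$x_k\in[-1/2,1/2]^n\times\D^n$ for which the $q$-component of
$\widetilde f_k\cdots\widetilde f_1(x_k)$ equals $kv+o(k)$.

\medskip
\noindent{\bf Theorem~A.}
{\it Let $X=\T^n$ and $0<a<c$. Let $h$ be generated by a function
$H\in\Hh$ with $H\ge c$ on $[0,1]\times X$. If each $f_i$ has Hofer
distance less than $a$ from $h$, then the sequence $f_1,f_2,\dots$
propagates with speed $c-a$.}

\medskip
\noindent
As in~\cite{BPS}, this is a quick consequence of an existence theorem
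for periodic orbits, to which we now turn.

\subsection{Noncontractible closed orbits}

A solution $x:[0,1]\to T^*X$ of~\eqref{eq:ham} is {\bf periodic} if
$x(0)=x(1)$. Its {\bf class} is the free homotopy class of its
projection to $X$, and its {\bf action} is
$$
   \Aa_H(x):=\int_0^1\bigl(H_t(x)-\lambda(\dot x)\bigr)\,dt.
$$
For a free homotopy class $\alpha$ of loops in $X$ let $\ell_\alpha$ be
the length of a shortest loop in $\alpha$. For $H\in\Hh$ put
$$
   m(H):=\int_0^1\min_XH_t\,dt.
$$

\medskip
\noindent{\bf Theorem~B.}
{\it Let $\alpha$ be a free homotopy class of loops in $X$ and let
$H\in\Hh$ satisfy $c:=m(H)\ge\ell_\alpha$. Then~\eqref{eq:ham} has a
periodic solution $x$ in the class $\alpha$ with $\Aa_H(x)\ge c$.}

\medskip
\noindent
Since $m(H)\ge\inf_{[0,1]\times X}H$, the case $X=\T^n$ contains
\cite[Theorem~B]{BPS}. Both inequalities are sharp. In
Section~\ref{sb:cap} we express this as a formula for the relative
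capacity, which for flat tori and negatively curved manifolds is
\cite[Theorem~3.2.1]{BPS}.

The proof is modelled on an example from the introduction
of~\cite{BPS}. If $X=\T^n$ and $H=H(p)$, then an orbit in the class
$\alpha\in\Z^n$ is found by maximizing $H(p)-p\cdot\alpha$. In general
we replace this maximum by a saddle point. We extend $H$ to a function
$K$ on $T^*X$ which equals $b-\mu\rho$ outside $U^*X$, where $b<c<\mu$,
and consider the action of $K$ on closed polygons with $N$ vertices.
This is a function $F$ on a finite dimensional vector bundle. It is at
least $c$ on the zero section and, because $\mu>\ell_\alpha$, it tends
to $-\infty$ on one fibre. Hence it has almost critical points with
$F\ge c$. We arrange that the derivative of $F$ along the unbounded
vector field $p\,\partial_p$ is small at these points as well. Because
$b<c$, this forces one vertex to lie in $U^*X$, and that is all the
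compactness we need. As $N\to\infty$, a subsequence of the polygons
converges to the required orbit.

The results above are known, apart from the harmless use of the mean
$m(H)$; our contribution is the proof. The argument in~\cite{BPS}, which
was prompted by work of Gatien and Lalonde~\cite{GL}, uses filtered
Floer homology, its direct and inverse limits, and Po\'zniak's
Morse--Bott theorem. Weber~\cite{We} extended the result to all closed
Riemannian manifolds by means of the isomorphism between Floer homology
and the homology of the loop space~\cite{SW}. Gong and Xue~\cite{GX}
treated Finsler metrics, again by Floer theory. Related existence
theorems were obtained by Kawasaki~\cite{Ka} from spectral invariants
and, on the torus, by Viterbo~\cite{Vi} from symplectic homogenization.
We use no result from these papers, and we need no information about the
closed geodesics of $X$ other than the existence of a shortest one.

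In method the closest work is that of Hofer and Viterbo~\cite{HV}, who
found closed characteristics in cotangent bundles by a linking argument
in the loop space, and its simplification by Asselle and
Starostka~\cite{AS}. The idea of linking fibres with the zero section
comes from there. Indeed, \cite{BPS} records Viterbo's suggestion that
their corollary on closed characteristics should be accessible to the
techniques of~\cite{HV}. Our deformation argument is that of
Rabinowitz's saddle point theorem~\cite{Ra}, and the control of the
derivative along vector fields of linear growth is an idea of
Cerami~\cite{Ce}. Reductions of the action to polygons go back to
Chaperon~\cite{Ch}; see Gol\'e~\cite{Go} for cotangent bundles and
Robbin and Salamon~\cite{RS} for the discrete action in $\R^{2n}$.
Extensions of linear growth, and the action estimate for their orbits,
are standard in symplectic homology (see e.g.~\cite{We}).

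Section~\ref{s:cons} contains the consequences of Theorem~B. Its proof
is given in Sections~\ref{s:discrete} and~\ref{s:proof}, which can be
read first.


\section{Propagation and the relative capacity}\label{s:cons}

Throughout this section we assume Theorem~B.

\subsection{Proof of Theorem~A}

Suppose that $G^1,\dots,G^j\in\Hh$ generate $g_1,\dots,g_j$. Choose
smooth nondecreasing functions $\beta_i:[0,1]\to[0,1]$ equal to $0$ for
$t\le(i-1)/j$ and to $1$ for $t\ge i/j$. Then
$L_t:=\sum_i\beta_i'(t)G^i_{\beta_i(t)}$ generates $g_j\cdots g_1$, and
$m(L)=\sum_im(G^i)$.

Now write $f_i=(f_ih^{-1})h$. The first factor is generated by a
function $G$ with $\max G-\min G<a$. As $G$ has compact support,
$\max G\ge0$ and so $m(G)>-a$. Hence $f_k\cdots f_1$ is generated by a
function $L$ with $m(L)\ge k(c-a)$. Given $v$ with $|v|\le c-a$, round
the coordinates of $kv$ towards zero to obtain $\alpha_k\in\Z^n$. Then
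$\ell_{\alpha_k}=|\alpha_k|\le k(c-a)$. By Theorem~B there is a point
$x_k\in[-1/2,1/2]^n\times\D^n$ with
$\widetilde f_k\cdots\widetilde f_1(x_k)=x_k+(\alpha_k,0)$. The
$q$-component of this point is $kv+O(1)$. \qed

\subsection{The relative capacity}\label{sb:cap}

Let $-\infty\le a<\infty$. The {\bf relative capacity}
$C(U^*X,X;\alpha,a)$ of~\cite{BPS} is the infimum of the numbers $c>0$
with the following property: every $H\in\Hh$ which is $1$-periodic in
$t$ and satisfies $H\ge c$ on $[0,1]\times X$ has a periodic solution in
the class $\alpha$ with action at least $a$.

\begin{thm}
   $C(U^*X,X;\alpha,a)=\max\{\ell_\alpha,a\}$.
\end{thm}

\begin{proof}
   By Theorem~B, every $c>\max\{\ell_\alpha,a\}$ has the property in
   question. Conversely, let $0<c<\kappa<\max\{\ell_\alpha,a\}$. Choose
   a smooth function $f:[0,1]\to\R$ which equals $c$ near $0$, vanishes
   near $1$, and satisfies $-\kappa\le f'\le0$. A periodic solution for
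   $H:=f\circ\rho$ lies on a level $\{\rho=s\}$. Its projection to $X$
   has length $|f'(s)|\le\kappa$, and its action is
   $f(s)-sf'(s)\le\kappa(1-s)+\kappa s=\kappa$. So it cannot both
   represent $\alpha$ and have action at least $a$.
\end{proof}


\section{The discrete action}\label{s:discrete}

Fix $\alpha$, $H$ and $c$ as in Theorem~B. If $c=0$ then $\alpha$ is
trivial, and a constant solution outside the support of $H$ proves the
theorem. So assume from now on that $c>0$. The letter $C$ denotes
positive constants which may change from line to line. They never depend
on the point under consideration or on the integer $N$ introduced below.

\subsection{The setting}

Choose any smooth embedding $X\subset\R^d$; it need not be isometric.
Write $u\cdot w$ and $|u|$ for the Euclidean product and norm, and
$\Pi_q:\R^d\to T_qX$ for the orthogonal projection. The normal component
of a chord of $X$ is of second order in its length. So we can fix
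$\delta>0$ such that the $\delta$-neighbourhood of $X$ retracts onto $X$
and
\begin{equation}\label{eq:chord}
   |q'-q|\le2\,|\Pi_q(q'-q)|
   \qquad\text{for all }q,q'\in X\text{ with }|q'-q|<\delta.
\end{equation}

The Euclidean product identifies $T^*X$ with the submanifold
$\{(q,p)\mid q\in X,\ p\in T_qX\}$ of $\R^{2d}$. We then have
$C^{-1}|p|\le\rho(q,p)\le C|p|$, and $\lambda$ and $\om$ are the
restrictions of the forms
$$
   \lambda_{(q,p)}(u,w)=p\cdot u,\qquad
   \om\bigl((u,w),(u',w')\bigr)=w\cdot u'-w'\cdot u
$$
on $\R^{2d}$. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$ and
let $A_j(q)$ be the derivative of the matrix function $q\mapsto\Pi_q$ in
the direction $\Pi_qe_j$. Define vector fields on $T^*X$ by
$$
   Y:=(0,p),\qquad V_j:=(0,\Pi_qe_j),\qquad
   W_j:=(\Pi_qe_j,A_j(q)p).
$$
The field $W_j$ is tangent to $T^*X$ because it is the initial velocity
of a curve $s\mapsto(q(s),\Pi_{q(s)}p)$. The $V_j$ and $W_j$ together
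span every tangent space of $T^*X$, and $\om(Y,\cdot)=\lambda$.

\subsection{An extension of linear growth}

Choose $0<r<1$ such that the support of $H$ lies in
$[0,1]\times\{\rho<r\}$. Choose $\mu\in(c,c/r)$ and then
$b\in(r\mu,c)$. Thus
$$
   b<c,\qquad\ell_\alpha<\mu,\qquad r<b/\mu<1.
$$
Smoothing the corner of $s\mapsto\max\{0,\mu s-b\}$ gives a smooth convex
function $g$ with $g(s)=0$ for $s\le r$ and $g(s)=\mu s-b$ for $s\ge1$.
Extend $H$ by zero and define
$$
   K_t:=H_t-g\circ\rho:T^*X\to\R.
$$

\begin{lem}\label{le:K}
   The function $K$ has the following properties.
   \begin{enumerate}
   \item[(i)] $K_t\le C-\mu\rho$.
   \item[(ii)] $|dK_t(V_j)|\le C$ and $|dK_t(W_j)|\le C(1+|p|)$.
   \item[(iii)] $K_t-dK_t(Y)\le b$ on $\{\rho\ge r\}$.
   \item[(iv)] A periodic solution for $K$ with action greater than $b$
      is a periodic solution for $H$, with the same action.
   \end{enumerate}
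\end{lem}

\begin{proof}
   By convexity $g(s)\ge\mu s-b$, which gives~(i). Outside a compact set
   $K_t=b-\mu\rho$, and the functions $d\rho(V_j)$ and $d\rho(W_j)$ are
   positively homogeneous in $p$ of degrees $0$ and $1$. This
   gives~(ii). At a point with $\rho=s\ge r$ we have
   $K_t-dK_t(Y)=sg'(s)-g(s)$. This function of $s$ is nondecreasing and
   equals $b$ for $s\ge1$, which gives~(iii).

   Near $\{\rho\ge r\}$ the function $K_t$ depends only on $\rho$, so
   $\rho$ is conserved there. Hence a solution which meets this set
   stays in it. Along any solution
   $\lambda(\dot x)=\om(Y,\dot x)=dK_t(Y)$, so by~(iii) a periodic
   solution in $\{\rho\ge r\}$ has action at most $b$. All other
   solutions lie in $\{\rho<r\}$, where $K=H$. This proves~(iv).
\end{proof}

\subsection{Polygons}

Let $N$ be a large integer and put $\tau:=1/N$ and $t_i:=i\tau$. We
index vertices by $i=0,\dots,N-1$, read modulo $N$. Let $B\subset X^N$
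be the set of all $(q_0,\dots,q_{N-1})$ such that $|q_{i+1}-q_i|<\delta$
for every $i$ and the closed polygon with these vertices retracts to a
loop in the class $\alpha$. The class of a polygon is locally constant.
Hence $B$ is open, and the polygons in $B$ with all edges of length at
most $\delta/2$ form a compact set. Choose a smooth compactly supported
function $\chi:B\to[0,1]$ which equals $1$ on this set.

Let $E\to B$ be the restriction of the vector bundle $(T^*X)^N\to X^N$.
We write its points as $\bx=(x_0,\dots,x_{N-1})$ with $x_i=(q_i,p_i)$.
The {\bf discrete action} is the smooth function $F:E\to\R$ given by
$$
   F(\bx):=\sum_{i=0}^{N-1}\left(\int_{t_i}^{t_{i+1}}K_t(x_i)\,dt
   -p_i\cdot(q_{i+1}-q_i)\right).
$$
For a vector field $\xi$ on $T^*X$ let $\xi^i$ be the vector field on
$E$ which moves only the $i$th vertex, with velocity $\xi(x_i)$. If
$\xi(x_i)=(u,w)$ then
\begin{equation}\label{eq:dF}
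   dF(\xi^i)=\int_{t_i}^{t_{i+1}}dK_t(\xi(x_i))\,dt
   +u\cdot(p_i-p_{i-1})-w\cdot(q_{i+1}-q_i).
\end{equation}
In particular, the vector field $\mathbf Y:=\sum_iY^i$ satisfies
\begin{equation}\label{eq:euler}
   F-dF(\mathbf Y)=\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}
   \bigl(K_t-dK_t(Y)\bigr)(x_i)\,dt.
\end{equation}
Denote by $\Vv$ the finite family of vector fields on $E$ consisting of
$\mathbf Y$, all the $V_j^i$, and all the $\chi W_j^i$.

\subsection{Almost critical points}

The following proposition is the only topological step of the proof.

\begin{prop}\label{P:saddle}
   For every sufficiently large $N$ and every $\eps>0$ there is a point
   of $E$ at which $F\ge c$ and $|dF(\eta)|\le\eps$ for all
   $\eta\in\Vv$.
\end{prop}

\begin{proof}
   Since $K=H$ on $X$, we have $F\ge m(H)=c$ on the zero section of $E$.

   Let $\gamma:\R/\Z\to X$ be a shortest closed geodesic in $\alpha$ (a
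   constant loop if $\alpha$ is trivial). It has Riemannian speed
   $\ell_\alpha$. For large $N$ the vertices $q_i:=\gamma(t_i)$ define a
   point of $B$, and $|q_{i+1}-q_i-\tau\dot\gamma(t_i)|\le C\tau^2$. On
   the fibre $E_\gamma$ over this point we therefore have
   $|p_i\cdot(q_{i+1}-q_i)|\le\tau(\ell_\alpha+C\tau)\rho(x_i)$ and so,
   by Lemma~\ref{le:K}~(i),
   $$
      F(\bx)\le C-(\mu-\ell_\alpha-C\tau)\,\tau\sum_i\rho(x_i).
   $$
   Hence, for large $N$, there is a closed ball $D\subset E_\gamma$
   centred at the origin such that $F<c$ on $\partial D$.

   Consider the vector field
   $$
      Z:=-\sum_{\eta\in\Vv}\tanh\bigl(dF(\eta)\bigr)\,\eta.
   $$
   Its $q$-components vanish outside the compact support of $\chi$ in
   $B$, and its $p$-components grow at most linearly in the fibres. So
   its flow $\varphi_s$ exists on $E$ for all time. Moreover
   $$
      dF(Z)=-\sum_{\eta\in\Vv}dF(\eta)\tanh\bigl(dF(\eta)\bigr)\le0.
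   $$
   Thus $\varphi_s(\partial D)$ lies in $\{F<c\}$, and misses the zero
   section, for all $s\ge0$. If the proposition fails then
   $dF(Z)\le-\eps\tanh\eps$ on $\{F\ge c\}$. Since $F$ is bounded on
   $D$, there is then a time $S>0$ at which all of $\varphi_S(D)$ lies
   in $\{F<c\}$ and so misses the zero section.

   This is impossible. Indeed, pull $E$ back to $[0,S]\times D$ by the
   projection of $(s,\bx)\mapsto\varphi_s(\bx)$ to $B$. Over
   $\{0\}\times D$ the pullback is the product bundle with fibre
   $E_\gamma$, and this trivialization extends over $[0,S]\times D$. In
   it, $\varphi_s$ becomes a homotopy of maps
   $(D,\partial D)\to(E_\gamma,E_\gamma\setminus\{0\})$ which starts at
   the inclusion. All these maps have Brouwer degree one, so each of
   them has a zero.
\end{proof}


\section{From polygons to periodic orbits}\label{s:proof}

For every large $N$ fix a point $\bx\in E$ as in
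Proposition~\ref{P:saddle} with $\eps:=\tau^2$. We show that a
subsequence of these polygons converges to the orbit of Theorem~B.

\subsection{A uniform Lipschitz bound}

\begin{lem}\label{le:bound}
   For large $N$ the function $\chi$ equals $1$ at the base point of
   $\bx$, and for all $i$
   $$
      |p_i|\le C,\qquad|q_{i+1}-q_i|\le C\tau,\qquad
      |p_i-p_{i-1}|\le C\tau.
   $$
\end{lem}

\begin{proof}
   We use the three kinds of vector fields in $\Vv$ in turn.

   \smallskip
   \noindent{\bf Step~1.} {\it The edges in $X$ are short.}

   \smallskip
   \noindent
   Apply~\eqref{eq:dF} to $\xi=V_1,\dots,V_d$. By Lemma~\ref{le:K}~(ii)
   we obtain $|\Pi_{q_i}(q_{i+1}-q_i)|\le C\tau$. Hence
   $|q_{i+1}-q_i|\le C\tau$, by~\eqref{eq:chord}. For large $N$ this is
   at most $\delta/2$, and so $\chi=1$.

   \smallskip
   \noindent{\bf Step~2.} {\it For all $i$ we have}
   \begin{equation}\label{eq:step}
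      |p_i-p_{i-1}|\le C\tau\bigl(1+|p_i|+|p_{i-1}|\bigr).
   \end{equation}
   Since $\chi=1$ we have $|dF(W_j^i)|\le\tau^2$. Apply~\eqref{eq:dF} to
   $\xi=W_1,\dots,W_d$. By Lemma~\ref{le:K}~(ii) and Step~1 we obtain
   $|\Pi_{q_i}(p_i-p_{i-1})|\le C\tau(1+|p_i|)$. Now
   $$
      p_i-p_{i-1}=\Pi_{q_i}(p_i-p_{i-1})
      +(\Pi_{q_i}-\Pi_{q_{i-1}})p_{i-1},
   $$
   and by Step~1 the last term has norm at most $C\tau|p_{i-1}|$.

   \smallskip
   \noindent{\bf Step~3.} {\it The momenta are bounded.}

   \smallskip
   \noindent
   For large $N$ we have $F-dF(\mathbf Y)\ge c-\tau^2>b$ at $\bx$.
   By~\eqref{eq:euler} and Lemma~\ref{le:K}~(iii) there is an index $k$
   with $\rho(x_k)<r$, and hence $|p_k|\le C$. By~\eqref{eq:step},
   $$
      1+|p_i|\le\frac{1+C/N}{1-C/N}\,\bigl(1+|p_{i-1}|\bigr)
   $$
   for all $i$. The $N$th power of the factor on the right stays bounded
   as $N\to\infty$. Going once around the polygon from the vertex $k$,
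   we find that $|p_i|\le C$ for all $i$. The last inequality of the
   lemma now follows from~\eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem~B}

Let $z_N:[0,1)\to T^*X$ be the step function equal to $x_i$ on
$[t_i,t_{i+1})$. Let $y_N:[0,1]\to\R^{2d}$ be the loop which is affine on
each of these intervals and satisfies $y_N(t_i)=(q_i,p_{i-1})$. In this
notation the definition of $F$ and formula~\eqref{eq:dF} read
\begin{align}
   F(\bx)&=\int_0^1\bigl(K_t(z_N)-\lambda_{z_N}(\dot y_N)\bigr)\,dt,
   \label{eq:F2}\\
   dF(\xi^i)&=\int_{t_i}^{t_{i+1}}
   \bigl(dK_t(\xi(z_N))+\om(\dot y_N,\xi(z_N))\bigr)\,dt.
   \label{eq:dF2}
\end{align}
By Lemma~\ref{le:bound} we have $|y_N|+|\dot y_N|\le C$ and
$|y_N-z_N|\le C\tau$. By the Arzel\`a--Ascoli theorem we may pass to a
subsequence along which $y_N$ and $z_N$ converge uniformly to a
Lipschitz loop $x$. The derivatives $\dot y_N$, being bounded, then
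converge to $\dot x$ weakly in $L^2$. The loop $x$ lies in $T^*X$ because
the $z_N$ do. It belongs to the class $\alpha$ because its projection to
$X$ is a uniform limit of polygons in that class. Passing to the limit
in~\eqref{eq:F2} gives
$$
   \Aa_K(x)\ge c.
$$

Now let $\xi$ be one of the fields $V_j,W_j$ and let $T\in[0,1]$. Since
$\chi=1$, each integral~\eqref{eq:dF2} has absolute value at most
$\tau^2$. Their sum over all $i$ with $t_{i+1}\le T$ therefore has
absolute value at most $\tau$. In the limit we obtain
$$
   \int_0^T\bigl(dK_t(\xi(x))+\om(\dot x,\xi(x))\bigr)\,dt=0.
$$
As $T$ is arbitrary, the integrand vanishes almost everywhere. The
vector $\dot x(t)$ is tangent to $T^*X$ wherever it exists, and the
fields $V_j,W_j$ span the tangent spaces. Hence
$\om(\dot x,\cdot)=-dK_t(x)$ almost everywhere. A Lipschitz curve which
solves a smooth differential equation almost everywhere is a smooth
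solution. So $x$ is a periodic solution for $K$ in the class $\alpha$,
with action at least $c>b$. By Lemma~\ref{le:K}~(iv) it is a periodic
solution of~\eqref{eq:ham}, and $\Aa_H(x)\ge c$. \qed

\begin{remnonum}
   The proof uses two properties of $\rho$. First, it is positively
   homogeneous of degree one, and smooth and positive off the zero
   section. Second, there is a smooth loop $\gamma$ in $\alpha$ with
   $-p\cdot\dot\gamma(t)\le\ell_\alpha\,\rho(\gamma(t),p)$ for all $t$
   and $p$. Both hold for the dual norm of a Finsler metric, if
   $\ell_\alpha$ denotes the minimal length in the reversed class. So
   the same argument proves the existence theorem of Gong and
   Xue~\cite[Theorem~1.1]{GX}.
\end{remnonum}


\end{document}
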